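\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SA}{{\mathscr A}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SC}{{\mathscr C}}
\newcommand{\SK}{{\mathscr K}}
\newcommand{\Zp}{{\mathscr Z_{\mathfrak p}}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\DN}{{\mathbb N}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DZ}{{\mathbb Z}}
\DeclareMathOperator{\im}{im}
\newcommand{\qchoose}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Tilting modules, torsion and primitive vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fiebig's theorem on the quantum group modules $T_\Theta(\lambda)$ that lie between Weyl modules and tilting modules. Each of them is obtained from a Weyl module in finitely many steps, by adjoining vectors that are primitive modulo a lattice. The representation theory used consists of the basic properties of Weyl modules and of complete reducibility at generic parameters.
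\end{abstract}

\maketitle

\section{Introduction}

Fix a finite root system $R$ and an odd prime $p$, with $p\neq3$ if $G_2$ occurs in $R$. Let $\Zp$ be the localization of $\DZ[v]$ at $\mathfrak p=(p,v-1)$. For $l\in\DN=\{0,1,2,\dots\}$ let $\tau_l\in\Zp$ be the $p^l$-th cyclotomic polynomial. Lusztig's quantum group over $\Zp$ can be specialized both to characteristic $p$ and to each $p^l$-th root of unity. For a dominant weight $\lambda$ it has a Weyl module $W(\lambda)$ and an indecomposable tilting module $T(\lambda)$.

According to a proposal of Lusztig and Williamson \cite{LW}, modular tilting characters should arise from Weyl characters in successive generations. With this in mind, Fiebig \cite{F1} attached to each subset $\Theta\subset\DN$ a module $T_\Theta(\lambda)$ over $\Zp$. It is characterized by a condition on the $\tau_l$-torsion for $l\in\Theta$, which we recall in Section \ref{sec-standard}. He proved the following.

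\begin{MainTheorem}
For every dominant weight $\lambda$ and every $\Theta\subset\DN$:
\begin{enumerate}
\item $T_\emptyset(\lambda)\cong W(\lambda)$.
\item $T_\DN(\lambda)\cong T(\lambda)$.
\item $T_\Theta(\lambda)$ has a finite filtration by Weyl modules.
\item For each $l\in\Theta$, the character of $T_\Theta(\lambda)$ is a sum of characters of tilting modules for the quantum group at a primitive $p^l$-th root of unity.
\end{enumerate}
\end{MainTheorem}

The proof in \cite{F1} builds $T_\Theta(\lambda)$ one weight space at a time in an auxiliary category. It must then show that the quantum group acts on the result, that the result has finite rank, and that the objects of finite rank are those with a Weyl filtration. Finally it compares with $T(\lambda)$, whose existence and self-duality it assumes, by means of contravariant forms. The sequel \cite{F2} uses the same category to treat the two extreme cases over Noetherian local domains, and it proves the existence of $T(\lambda)$ there.

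We give a proof in which these steps are not needed. Suppose that $M$ is a lattice in a representation $M_\SK$ over the quotient field, and that $x\in M_\SK$ has dominant weight $\mu$ and is primitive modulo $M$. Let $w_\mu$ be the generator of $W(\mu)$. Then $M$ and $(x,w_\mu)$ generate an extension of $W(\mu)$ by $M$ inside $M_\SK\oplus W(\mu)$. We start from $W(\lambda)$ and adjoin such vectors, allowing only the $\tau_l$ with $l\in\Theta$ as denominators. The outcome is by construction a representation with a finite Weyl filtration, which gives (1) and (3). Parts (2) and (4) both follow from Proposition \ref{prop-dual}, which produces a Weyl filtration of the dual module by transposing one linear map at each weight. The existence and uniqueness of $T_\Theta(\lambda)$ and of $T(\lambda)$ are proved along the way. We use no result of \cite{F1,F2} and no $\operatorname{Ext}$ groups. Section \ref{sec-rings} extends the theorem to other ground rings.

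Several of the ideas have earlier sources. The construction is an explicit and partial form of Ringel's universal extensions \cite{R}. These were applied to algebraic groups by Donkin \cite{D} and to quantum groups by Andersen \cite{A}; for versions over rings see \cite[E.19]{J2} and \cite{Ro,C}. The notion of a standard object is Fiebig's, and our uniqueness proof (Proposition \ref{prop-unique}) condenses his arguments in \cite[Sections 3 and 4]{F1}. In Proposition \ref{prop-dual}, the reduction to generic residue fields and the transposition have counterparts in \cite[Lemmas 6.10 and 7.2]{F1}, and the filtration by weights is the usual one. The simplification comes from working with lattices throughout and from filtering the dual directly.

\section{Lattices and standard objects}

\subsection{Ground rings}
A $\Zp$-algebra is \emph{generic} if no quantum integer $[n]_d=(v^{dn}-v^{-dn})/(v^d-v^{-d})$ with $n,d>0$ vanishes in it. Throughout, $\SA$ is a generic $\Zp$-algebra that is a Noetherian local domain, with maximal ideal $\fm$ and quotient field $\SK$. For the Main Theorem only $\Zp$ and its localizations are needed.

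The value at $1$ of the $m$-th cyclotomic polynomial is divisible by $p$ only if $m$ is a power of $p$. Hence
\begin{equation}\label{eq-qint}
\text{in $\Zp$, each $[n]_d$ is a unit times a product of $\tau_l$'s with $l\geq1$.}
\end{equation}

\subsection{Modules and operators}
Let $X$ be the weight lattice with its usual order, and let $\Pi$ be the set of simple roots. Let $U=U^-U^0U^+$ be Lusztig's quantum group \cite{L} over $\SA$, with divided powers $e_\alpha^{[n]}$, $f_\alpha^{[n]}$. By a \emph{module} we mean a weight module $M=\bigoplus_{\mu\in X}M_\mu$ of type 1 with finitely many weights. It may have $\SA$-torsion and need not be finitely generated. A \emph{lattice} is a module that is free of finite rank over $\SA$; it is contained in $M_\SK=M\otimes\SK$.

By \cite[6.5]{L}, for $x\in M_\nu$ and distinct $\alpha,\beta\in\Pi$ we have
\begin{equation}\label{eq-comm}
\begin{aligned}
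e_\alpha^{[m]}f_\beta^{[n]}x&=f_\beta^{[n]}e_\alpha^{[m]}x,\\
e_\alpha^{[m]}f_\alpha^{[n]}x&=\sum_{r=0}^{\min(m,n)}\qchoose{\langle\nu,\alpha^\vee\rangle+m-n}{r}_{d_\alpha}f_\alpha^{[n-r]}e_\alpha^{[m-r]}x,
\end{aligned}
\end{equation}
where the $d_\alpha$ symmetrize the Cartan matrix. As in \cite{F1}, put $M_{\delta\mu}=\bigoplus_{\alpha\in\Pi,\,n>0}M_{\mu+n\alpha}$ and let
$$
E_\mu\colon M_\mu\to M_{\delta\mu},\qquad F_\mu\colon M_{\delta\mu}\to M_\mu
$$
be the maps with components $e_\alpha^{[n]}$ and $f_\alpha^{[n]}$. The elements of $\ker E_\mu$ are called \emph{primitive}.

The contravariant dual of a lattice $M$ is $dM=\bigoplus_\mu M_\mu^*$. Here $U$ acts through the antiautomorphism that fixes $U^0$ and exchanges $e_\alpha^{[n]}$ with $f_\alpha^{[n]}$. Thus $F_\mu$ on $dM$ is the transpose of $E_\mu$ on $M$.

\subsection{Weyl modules}
We use two standard facts.

\begin{enumerate}
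\item[(A)] \emph{For dominant $\mu$, the Weyl module $W(\mu)$ is a lattice generated by a primitive vector $w_\mu$ of weight $\mu$. If $x\ne0$ is a primitive vector of weight $\mu\in X$ in any module $M$, then $\mu$ is dominant, and there is a homomorphism $W(\mu)\to M$ with $w_\mu\mapsto x$.}
\item[(B)] \emph{Over a generic field, finite dimensional modules are semisimple.}
\end{enumerate}

For (A), see \cite[1.14--1.22]{APW}: over $\Zp$, the Weyl module is the largest quotient of the Verma module that is finitely generated over $\Zp$, and it is free. Over any $\Zp$-algebra it is obtained by extension of scalars, and so it inherits the universal property. Dominance can also be seen directly. If $a=\langle\mu,\alpha^\vee\rangle<0$, then $\qchoose{a}{n}x=e_\alpha^{[n]}f_\alpha^{[n]}x=0$ for $n\gg0$. By the quantum Pascal rule the same holds for $a+1,\dots,-1$, and $\qchoose{-1}{n}=(-1)^n$ gives $x=0$.

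Fact (B) is \cite[5.17 and 6.26]{J1} if the image of $v$ is not a root of unity. The only other possibility for a generic field over $\Zp$ is $v=1$ in characteristic $0$, where (B) is Weyl's theorem. It follows from (B) that over a generic field the Weyl modules are simple, and that every finite dimensional module satisfies
\begin{equation}\label{eq-split}
M_\mu=\ker E_\mu\oplus\im F_\mu.
\end{equation}
Indeed, this is clear for simple modules.

A \emph{Weyl filtration} is a finite filtration whose factors are Weyl modules. A module with such a filtration is a lattice, and it is generated over $U^-$ by lifts of the generators of the factors. In particular,
\begin{equation}\label{eq-gen}
M_\mu=\im F_\mu\quad\text{if $W(\mu)$ is not among the factors.}
\end{equation}
A lattice $M$ is \emph{tilting} if both $M$ and $dM$ have Weyl filtrations. This property is preserved by any extension of scalars.

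\subsection{Standard objects}\label{sec-standard}
Fiebig's characterization takes place in a larger category. A \emph{graded space with operators} is an $X$-graded $\SA$-module $M$ with operators $e_\alpha^{[n]}$, $f_\alpha^{[n]}$ of degrees $n\alpha$, $-n\alpha$ that satisfy \eqref{eq-comm}. One requires that each $M_\mu$ is finitely generated and that only finitely many weights lie above any given $\mu$. Morphisms are the graded maps that commute with the operators. The lattices form a full subcategory.

Let $\Sigma\subset\SA\setminus\{0\}$ be a multiplicatively closed set containing $1$, and put
$$
M_{\{\mu\}}=E_\mu(\im F_\mu),\qquad
M_{\{\mu\},\Sigma}=\{z\in M_{\delta\mu}\mid sz\in M_{\{\mu\}}\text{ for some }s\in\Sigma\}.
$$

\begin{definition}
A graded space with operators $M$ is \emph{$\Sigma$-standard} if for all $\mu\in X$:
\begin{enumerate}
\item[(S1)] $E_\mu$ is injective on $\im F_\mu$;
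\item[(S2)] $M_\mu/\im F_\mu$ is free;
\item[(S3)] $E_\mu(M_\mu)=M_{\{\mu\},\Sigma}$.
\end{enumerate}
\end{definition}

These conditions pass to direct summands and are preserved when $\SA$ is localized at a prime ideal. A lattice always satisfies (S1), by \eqref{eq-split} for $M_\SK$.

If $\Sigma$ is generated by a set $\Gamma$ of irreducible elements, these are precisely the $\Gamma$-standard objects of \cite[Definition 3.3]{F1}. Let $\Sigma_\Theta\subset\Zp$ be generated by the $\tau_l$ with $l\in\Theta$. Then $T_\Theta(\lambda)$ is by definition \cite[Proposition 4.3 and Section 7.3]{F1} the indecomposable $\Sigma_\Theta$-standard object whose weights are $\le\lambda$ and whose $\lambda$-weight space is free of rank one. The next section shows that this object exists, is unique, and is a $U$-module.

\section{Extending lattices}

\subsection{Adjoining primitive vectors}

\begin{lemma}\label{lem-adjoin}
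Let $M$ be a lattice and $\mu$ a dominant weight. Let $x_1,\dots,x_r\in(M_\SK)_\mu$ satisfy $E_\mu x_j\in M_{\delta\mu}$. Then there are a lattice $M'\supset M$ and vectors $y_1,\dots,y_r\in M'_\mu$ such that
$$
M'/M\cong W(\mu)^{\oplus r},\qquad M'_\mu=M_\mu\oplus\bigoplus_j\SA y_j,\qquad E_\mu y_j=E_\mu x_j.
$$
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_r$ be the generators of the summands of $W(\mu)^{\oplus r}$. Inside $M_\SK\oplus W(\mu)^{\oplus r}$ put
$$
y_j=(x_j,w_j),\qquad M'=M+\sum_jUy_j.
$$
Then $E_\mu y_j=E_\mu x_j\in M_{\delta\mu}$, so the classes $\bar y_j$ are primitive generators of $M'/M$. By (A) there is a surjection $W(\mu)^{\oplus r}\to M'/M$ with $w_j\mapsto\bar y_j$. The second projection induces a left inverse of it. Hence it is an isomorphism, and the assertions follow.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop-exist}
Let $\lambda$ be dominant. There is a $\Sigma$-standard lattice $T$ with a Weyl filtration such that $T_\lambda\cong\SA$, all weights of $T$ are $\le\lambda$, and
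\begin{equation}\label{eq-min}
\ker E_\mu\subset\im F_\mu+\fm T_\mu\qquad\text{for all }\mu\neq\lambda.
\end{equation}
For $\Sigma=\{1\}$ one can take $T=W(\lambda)$.
\end{proposition}

\begin{proof}
List the finitely many dominant weights $\le\lambda$ as $\lambda=\mu_0,\mu_1,\dots,\mu_n$, in such a way that $\mu_i>\mu_j$ implies $i<j$. We construct lattices
$$
W(\lambda)=M^0\subset M^1\subset\dots\subset M^n=T
$$
such that $M^i/M^{i-1}$ is a direct sum of copies of $W(\mu_i)$.

Suppose that $M=M^{i-1}$ has been constructed, and put $\mu=\mu_i$. The $\SA$-module $Q=M_{\{\mu\},\Sigma}/M_{\{\mu\}}$ is finitely generated, as $\SA$ is Noetherian. Choose $z_1,\dots,z_r\in M_{\{\mu\},\Sigma}$ whose classes form a basis of $Q/\fm Q$; they generate $Q$ by Nakayama's lemma. By the definition of $M_{\{\mu\},\Sigma}$ we can write $z_j=E_\mu x_j$ with $x_j\in(M_\SK)_\mu$. Let $M^i$ be the lattice given by Lemma \ref{lem-adjoin}. If $\Sigma=\{1\}$, then $Q=0$ and nothing is adjoined.

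We have $M^i_{\delta\mu}=M_{\delta\mu}$, and $M_\mu=\im F_\mu$ by \eqref{eq-gen}. Therefore
$$
M^i_\mu=\im F_\mu\oplus\bigoplus_j\SA y_j,\qquad
E_\mu(M^i_\mu)=M_{\{\mu\}}+\sum_j\SA z_j=M^i_{\{\mu\},\Sigma}.
$$
This is (S2) and (S3) at $\mu$. If $u+\sum_j a_jy_j$ is primitive, with $u\in\im F_\mu$, then $\sum_j a_jz_j$ vanishes in $Q$, so all $a_j$ lie in $\fm$. This is \eqref{eq-min} at $\mu$. The later steps do not change the weight spaces of weight $\ge\mu$, so these properties hold for $T$.

It remains to consider the weights other than $\mu_1,\dots,\mu_n$. If $\mu\not<\lambda$, then $T_{\delta\mu}=0$ and $T_\mu$ is $\SA$ or $0$, so there is nothing to prove. If $\mu$ is not dominant, then $T_\mu=\im F_\mu$ by \eqref{eq-gen}, which gives (S2) and \eqref{eq-min}. Moreover, any $z\in T_{\{\mu\},\Sigma}$ equals $E_\mu x$ for some $x\in(T_\SK)_\mu$. The class of $x$ in $T_\SK/T$ is primitive of non-dominant weight, so it is zero by (A). Thus $x\in T_\mu$, which gives (S3).
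\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop-unique}
Any $T$ as in Proposition \ref{prop-exist} is indecomposable. It is a direct summand of every $\Sigma$-standard object $N$ that has $\lambda$ as a maximal weight.
\end{proposition}

\begin{proof}
We first show that an endomorphism $h$ of $T$ that is the identity on $T_\lambda$ is bijective. Let $\mu<\lambda$, and suppose that $h$ is bijective in all weights $>\mu$. Then $h(\im F_\mu)=\im F_\mu$. So the bijection $h_{\delta\mu}$ of $T_{\delta\mu}$ maps $T_{\{\mu\}}$ onto itself, and hence also $T_{\{\mu\},\Sigma}=E_\mu(T_\mu)$. With \eqref{eq-min} we obtain
$$
T_\mu=h(T_\mu)+\ker E_\mu=h(T_\mu)+\fm T_\mu.
$$
By Nakayama's lemma $h$ is surjective on $T_\mu$, hence bijective. Applied to idempotents, this shows that $T$ is indecomposable.

By (S2), $N_\lambda$ is free, so there are linear maps $T_\lambda\to N_\lambda\to T_\lambda$ whose composite is the identity. It now suffices to extend both to morphisms. Write $g_\lambda\colon M_\lambda\to M'_\lambda$ for either of them, and put $g_\mu=0$ for $\mu\not\le\lambda$. We need
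\begin{equation}\label{eq-mor}
g_\mu F_\mu=F_\mu g_{\delta\mu},\qquad E_\mu g_\mu=g_{\delta\mu}E_\mu
\end{equation}
for all $\mu$. For $\mu\not<\lambda$ all four terms are zero.

Let $\mu<\lambda$, and suppose that $g$ is defined and satisfies \eqref{eq-mor} in all weights $>\mu$. The relations \eqref{eq-comm} express $E_\mu F_\mu$ by operators between weight spaces of weight $>\mu$. Hence
$$
g_{\delta\mu}E_\mu F_\mu=E_\mu F_\mu g_{\delta\mu}.
$$
By (S1) for $M'$, the rule $g_\mu(F_\mu z)=F_\mu g_{\delta\mu}z$ is therefore well defined on $\im F_\mu$, and it satisfies \eqref{eq-mor} there. Also, $g_{\delta\mu}$ maps $M_{\{\mu\}}$ into $M'_{\{\mu\}}$. By (S3) it then maps $E_\mu(M_\mu)$ into $E_\mu(M'_\mu)$. By (S2), $\im F_\mu$ has a free complement in $M_\mu$. For each vector $y$ in a basis of this complement, choose $g_\mu y\in M'_\mu$ with $E_\mu g_\mu y=g_{\delta\mu}E_\mu y$. Now \eqref{eq-mor} holds at $\mu$.
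\end{proof}

So, up to isomorphism, there is exactly one indecomposable $\Sigma$-standard object with highest weight $\lambda$, namely the lattice of Proposition \ref{prop-exist}. We denote it by $T(\lambda,\Sigma)$. In particular, $T_\Theta(\lambda)=T(\lambda,\Sigma_\Theta)$.

\section{Standard lattices and tilting modules}

\subsection{Filtering the dual}

\begin{proposition}\label{prop-dual}
Suppose that all $[n]_d$ with $n,d>0$ are invertible in $\Sigma^{-1}\SA$. If $M$ is a $\Sigma$-standard lattice, then $dM$ has a Weyl filtration.
\end{proposition}

\begin{proof}
We first show that $M_{\delta\mu}/E_\mu(M_\mu)$ is torsion free for every $\mu$. Each residue field $k$ of $\Sigma^{-1}\SA$ is generic. By (S2), $\im F_\mu$ is a direct summand of $M_\mu$, so $(\im F_\mu)\otimes k$ is the image of $F_\mu$ in $M\otimes k$. By \eqref{eq-split}, $E_\mu$ is injective on it. Thus
$$
E_\mu\colon\Sigma^{-1}\im F_\mu\to\Sigma^{-1}M_{\delta\mu}
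$$
is a map of free modules of finite rank that is injective modulo every maximal ideal. Its cokernel $\Sigma^{-1}(M_{\delta\mu}/M_{\{\mu\}})$ is therefore projective. By (S3), $M_{\delta\mu}/E_\mu(M_\mu)$ embeds in this cokernel, so it is torsion free.

Now put $N=dM$, and list its weights as $\nu_1,\dots,\nu_n$, in such a way that $\nu_i>\nu_j$ implies $i<j$. By the triangular decomposition,
$$
N^i=U^-(N_{\nu_1}+\dots+N_{\nu_i})
$$
is a submodule, with $N^0=0$ and $N^n=N$. Assume inductively that $N^{i-1}$ has a Weyl filtration, and put $\mu=\nu_i$. The image $P$ of $F_\mu\colon N_{\delta\mu}\to N_\mu$ is the $\mu$-weight space of $N^{i-1}$, so it is free.

Let $\iota\colon P\to N_\mu$ be the inclusion. Transposing $N_{\delta\mu}\twoheadrightarrow P\hookrightarrow N_\mu$ factors the map $E_\mu$ of $M$ as
$$
M_\mu\xrightarrow{\ \iota^*\ }P^*\hookrightarrow M_{\delta\mu}.
$$
The cokernel of $\iota^*$ is torsion, because $\iota$ is injective. It also embeds in the torsion free module $M_{\delta\mu}/E_\mu(M_\mu)$, so it is zero. As $P$ is free, $\iota^*$ splits, and hence so does $\iota$. Thus $N_\mu/P$ is free, say of rank $r$.

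The module $N^i/N^{i-1}$ is generated by its weight space $N_\mu/P$, which consists of primitive vectors. If $r=0$, it vanishes. Otherwise (A) gives a surjection $W(\mu)^{\oplus r}\to N^i/N^{i-1}$ that is bijective in weight $\mu$. Since $W(\mu)_\SK$ is simple, every non-zero submodule of $W(\mu)^{\oplus r}$ has $\mu$ as a weight. So the surjection is an isomorphism, and $N^i$ has a Weyl filtration.
\end{proof}

\subsection{Tilting modules}
By Propositions \ref{prop-exist} and \ref{prop-dual}, $T(\lambda):=T(\lambda,\SA\setminus\{0\})$ is an indecomposable tilting module with highest weight $\lambda$. For completeness we check that there are no others.

\begin{lemma}\label{lem-tilt}
Let $M$ be a tilting module. Then $E_\mu(M_\mu)$ is a direct summand of $M_{\delta\mu}$ for all $\mu$, and $M$ is $(\SA\setminus\{0\})$-standard. Moreover, $M$ is a direct sum of modules $T(\nu)$.
\end{lemma}

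\begin{proof}
If $W(\mu)$ occurs $r$ times in a Weyl filtration of $M$, then $M_\mu/\im F_\mu$ is generated by $r$ elements. It has rank $r$ by (B), so it is free. The same applies to $dM$. Hence the transpose of $E_\mu$ has a direct summand as its image, and therefore so does $E_\mu$. As $E_\mu(M_\mu)/M_{\{\mu\}}$ is torsion by \eqref{eq-split}, condition (S3) follows. Now use Proposition \ref{prop-unique} to split off summands $T(\nu)$ repeatedly; a maximal weight $\nu$ is dominant by (A).
\end{proof}

\subsection{Proof of the Main Theorem}
Let $\SA=\Zp$. We have seen that $T_\Theta(\lambda)$ is the lattice constructed in Proposition \ref{prop-exist} for $\Sigma=\Sigma_\Theta$. That proposition gives (3). It also gives (1), since $\Sigma_\emptyset=\{1\}$.

By \eqref{eq-qint}, all $[n]_d$ are invertible in $\Sigma_\DN^{-1}\Zp$. So $T_\DN(\lambda)$ is tilting by Proposition \ref{prop-dual}. It is indecomposable with highest weight $\lambda$, which proves (2).

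Let $l\in\Theta$, and let $\SB$ be the localization of $\Zp$ at the prime ideal $(\tau_l)$. This is a discrete valuation ring with uniformizer $\tau_l$ and residue field $\DQ(\zeta)$, where $\zeta$ is a primitive $p^l$-th root of unity. The lattice $T_\Theta(\lambda)\otimes\SB$ is $\Sigma_\Theta$-standard, and $\Sigma_\Theta^{-1}\SB=\DQ(v)$. By (3) and Proposition \ref{prop-dual} it is tilting. Hence $T_\Theta(\lambda)\otimes\DQ(\zeta)$ is a tilting module for the quantum group at $\zeta$. It has the same character as $T_\Theta(\lambda)$, which proves (4). \qed

\subsection{Other ground rings}\label{sec-rings}
The proof in \cite{F1} is given for $\Zp$, but the introduction there also allows other local generic $\Zp$-algebras. Let $\SA$ be any of our ground rings, and let $\Sigma_\Theta$ be generated by the non-zero images of the $\tau_l$ with $l\in\Theta$. (Only $\tau_0$ can vanish in $\SA$.) Parts (1)--(3) hold with the same proof.

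Part (4) holds whenever $\tau_l$ is not a unit in $\SA$, in particular for all $l\in\Theta$ if $\Zp\to\SA$ is a local homomorphism. Some such condition is necessary, since over $\DQ(v)$ every $T_\Theta(\lambda)$ is a Weyl module.

For $l=0$ the claim follows from (3), so let $l\geq1$. Choose a prime $\fq\subset\SA$ that is minimal over $\tau_l$. Then $\SB=\SA_\fq$ has dimension one, so $\SB[\tau_l^{-1}]=\SK$. As above, $T_\Theta(\lambda)\otimes\SB$ is tilting. By Lemma \ref{lem-tilt} it is a direct sum of indecomposable tilting modules $T^\SB(\nu)$, where the superscript records the ground ring.

Let $\SC$ be the localization of $\Zp$ at the preimage of $\fq$. By Lemma \ref{lem-tilt}, the kernels of the maps $E_\mu$ of $T^\SC(\nu)$ commute with extension of scalars. As $\SC\to\SB$ is local, the tilting module $T^\SC(\nu)\otimes\SB$ still satisfies \eqref{eq-min}. By Lemma \ref{lem-tilt} and Proposition \ref{prop-unique} it is therefore $T^\SB(\nu)$. Finally, the preimage of $\fq$ contains $\tau_l$, so $v\mapsto\zeta$ defines a homomorphism $\SC\to\DQ(\zeta)$. Thus $T^\SB(\nu)$ has the character of the tilting module $T^\SC(\nu)\otimes\DQ(\zeta)$, and (4) follows.

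\end{document}
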